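\documentclass{epl2}
\usepackage{amsmath,amssymb}

\title{An integral relation between the charm structure functions and the
behaviour of their exponents at low $x$ in deep inelastic scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{We derive an integral relation in $Q^{2}$ between the transverse and
longitudinal charm structure functions at low $x$. It keeps the full charm mass
dependence and contains no gluon distribution. It is exact in the leading-order
dipole picture for an arbitrary dipole cross section, linear or saturated, and
also for leading-order boson-gluon fusion with any Pomeron intercept. We solve
it in closed form and obtain $R^{c}=F_{L}^{c\overline{c}}/F_{2}^{c\overline{c}}$
from the reduced charm cross section at a single beam energy, with a bound on
the propagation of errors. We also prove that the reduced cross section at fixed
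$x$ determines the dipole cross section uniquely. The exponents of the structure
function and of the reduced cross section are shown to differ even in the
absence of non-linear effects.}

\begin{document}
\maketitle

\section{1. INTRODUCTION}

Charm production gives direct access to the gluons of the proton at low $x$. It
has been measured at HERA [1] in the reaction
\begin{equation}
e+p\rightarrow e+c\overline{c}+X. \tag{1}
\end{equation}
When a single photon is exchanged, the cross section is
\begin{equation}
\frac{d^{2}\sigma}{dx\,dQ^{2}}=\frac{2\pi\alpha^{2}Y_{+}}{xQ^{4}}\,\sigma_{r},
\tag{2}
\end{equation}
with the reduced cross section
\begin{equation}
\sigma_{r}=F_{2}-\frac{y^{2}}{Y_{+}}F_{L}=F_{T}+\varepsilon F_{L},
\qquad \varepsilon=\frac{2(1-y)}{Y_{+}}. \tag{3}
\end{equation}
Here $Y_{+}=1+(1-y)^{2}$, $y=Q^{2}/xs$, $\sqrt{s}$ is the $ep$ energy and
$F_{2}=F_{T}+F_{L}$. All cross sections and structure functions below refer to
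charm, $m$ is the charm mass and $\zeta=m^{2}/Q^{2}$. One beam energy gives one
combination of $F_{T}$ and $F_{L}$ at each point. To obtain $F_{2}$ one therefore
needs the ratio $R^{c}=F_{L}/F_{2}$.

In boson-gluon fusion (BGF) a gluon distribution $G\propto x^{-\delta}$ cancels
from this ratio. Illarionov, Kniehl and Kotikov [2] used this fact for
$\delta=0$, including the high-energy part of the next-to-leading order (NLO).
Ivanov and Kniehl [3] gave the leading-order (LO) ratio for all $\delta$. Boroun
and Rezaei [4] combined the hard Pomeron, $\delta\simeq0.5$, with the high-energy
NLO terms. They also read the difference between the exponents of $F_{2}$ and
$\sigma_{r}$ as a sign of shadowing and antishadowing. These formulae assume a
power-like gluon and stop at fixed order and leading twist. Calculations which go
further start from a chosen gluon distribution or dipole cross section [5].

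For an unspecified cross section, the dipole picture [6] is known to give
inequalities for $R^{c}$ [7]. More is known for massless quarks. There the ratio
of the impact factors is a rational function of the gluon anomalous dimension
[8], and the dipole formula is a convolution in $\ln Q^{2}$ [9,10]. The inversion
for massive quarks was left unsolved in Ref.[10] and has since been approached
numerically [11]. Very recently H\"anninen, Ilmavirta and Kykk\"anen [12] proved
uniqueness of the inversion for massless quarks, with the Bessel functions
replaced by finitely many terms of their large-argument expansion.

In this paper we eliminate the gluon in favour of observables, an idea that
underlies Catani's physical anomalous dimensions [13]. We show that $F_{T}$ is an
integral transform of $F_{L}$ in $Q^{2}$, with an elementary kernel, for any
quark mass. Solving this relation gives $R^{c}$ in terms of $\sigma_{r}$. The
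result reproduces the LO formulae of Refs.[2-4] and their leading high-energy
NLO terms. It also covers the leading small-$x$ logarithms of all higher orders
and, in the dipole picture, any amount of saturation. In Sect.2 we derive and
solve the relation and prove that the solution is stable. In Sect.3 we prove
uniqueness at fixed $x$, without the two simplifications of Ref.[12], and
consider the exponents. Checks and limitations are given in Sect.4.

\section{2. The Integral Relation Approach to the charm structure functions}

We vary $Q^{2}$ at fixed $y$ and $s$. Then $\varepsilon$ is constant, and so is
$Q^{2}/x=ys$, which at low $x$ is the squared $\gamma^{*}p$ energy. Let
$f_{k}=F_{k}/Q^{2}$ $(k=T,L)$, $f_{r}=\sigma_{r}/Q^{2}$, $u=z(1-z)$ and
$t=m^{2}+uQ^{2}$. Our starting point is the representation
\begin{equation}
f_{L}=4Q^{2}\int_{0}^{1}dz\,u^{2+\delta}A(t),\qquad
f_{T}=\int_{0}^{1}dz\,u^{\delta}\left[(1-2u)B(t)+m^{2}A(t)\right], \tag{4}
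\end{equation}
where $\delta\geq0$ and
\begin{equation}
B(t)=\kappa\Big[tA(t)+\int_{t}^{\infty}A(t')\,dt'\Big],\qquad
\kappa=\frac{\delta^{2}+3\delta+4}{2(2+\delta)}. \tag{5}
\end{equation}
The function $A$ is arbitrary, except that it is analytic for
$\mathrm{Re}\,t>0$ and
\begin{equation}
|A(t)|\leq C|t|^{-3/2}\qquad\mbox{for}\quad \mathrm{Re}\,t\geq m^{2}. \tag{6}
\end{equation}
We first show that the dipole picture and BGF both have this form.

In the dipole picture [6,7], Eq.(4) holds with $\delta=0$ and
\begin{equation}
A=\frac{3e_{c}^{2}}{8\pi^{4}}\int d^{2}r\,\hat{\sigma}(r)K_{0}^{2}(\sqrt{t}\,r),
\qquad
B=\frac{3e_{c}^{2}}{8\pi^{4}}\int d^{2}r\,\hat{\sigma}(r)\,tK_{1}^{2}(\sqrt{t}\,r),
\tag{7}
\end{equation}
where $\hat{\sigma}(r)$ is the dipole cross section at the given energy. We
assume only that $|\hat{\sigma}(r)|\leq Cr$. This allows colour transparency at
small $r$, saturation at large $r$, and the BFKL form $\hat{\sigma}\propto r$.
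Since $|K_{j}(w)|\leq K_{j}(\mathrm{Re}\,w)$, both functions are analytic off the
negative real axis. Also $|A|$ and $|B/t|$ are bounded by a multiple of
$(\mathrm{Re}\sqrt{t})^{-3}$, which gives Eq.(6) and $B(\infty)=0$. The
identities $K_{0}'=-K_{1}$ and $(wK_{1})'=-wK_{0}$ give $B'(t)=tA'(t)$.
Integrating by parts from $t$ to infinity we obtain Eq.(5) with $\kappa=1$, its
value at $\delta=0$.

In BGF at LO and at a fixed factorization scale,
\begin{equation}
F_{k}=\frac{e_{c}^{2}\alpha_{s}}{\pi}\int_{x}^{1/(1+4\zeta)}d\xi\,
C_{k}(\xi)\,G(x/\xi). \tag{8}
\end{equation}
With $\bar{\xi}=1-\xi$, $\beta^{2}=1-4\zeta\xi/\bar{\xi}$ and
$\Lambda=\ln\frac{1+\beta}{1-\beta}$, the coefficient functions are [3,4]
\begin{align}
C_{L}&=2\beta\xi\bar{\xi}-4\zeta\xi^{2}\Lambda,\nonumber\\
C_{T}&=\tfrac{1}{2}\left[\xi^{2}+\bar{\xi}^{2}+4\zeta\xi\bar{\xi}
-8\zeta^{2}\xi^{2}\right]\Lambda
-\tfrac{1}{2}\left[1-4\xi\bar{\xi}+4\zeta\xi\bar{\xi}\right]\beta. \tag{9}
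\end{align}
Put $\chi=\xi(1+\zeta/u)=\xi t/(uQ^{2})$. The region $\chi\leq1$ is
$|2z-1|\leq\beta$, and on it
\[
\int dz=\beta,\qquad \int\frac{dz}{u}=2\Lambda,\qquad
\int\frac{dz}{u^{2}}=4\Lambda+\frac{2\beta\bar{\xi}}{\zeta\xi}.
\]
Expanding the following integrands in powers of $1/u$, in which the $u^{-3}$
terms cancel, one finds that Eq.(9) is the same as
\begin{align}
C_{L}&=2\xi\int_{\chi\leq1}dz\,(1-\chi),\nonumber\\
C_{T}&=\int_{\chi\leq1}\frac{dz}{4u}\Big\{(1-2u)\left[1-2\chi(1-\chi)\right]
+\frac{2m^{2}}{t}\chi(1-\chi)\Big\}. \tag{10}
\end{align}
We take $G=G_{0}x^{-\delta}$ and pass to the low-$x$ limit, in which the lower
end of the integral (8) is zero. At fixed $z$ we change the variable $\xi$ to
$\chi\in(0,1)$. The result is Eq.(4) with
\begin{equation}
A=\frac{2N\,t^{-2-\delta}}{(2+\delta)(3+\delta)},\qquad
B=N\Big[\frac{1}{1+\delta}-\frac{2}{(2+\delta)(3+\delta)}\Big]t^{-1-\delta},
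\tag{11}
\end{equation}
where $N=e_{c}^{2}\alpha_{s}G_{0}(ys)^{\delta}/4\pi$. These functions obey
Eqs.(5) and (6).

We now eliminate $A$. Write $\tilde{f}(p)=\int_{0}^{\infty}dq\,q^{p-1}f(q)$ for
the Mellin transform, and let $a(w)=A(m^{2}+w)$. By Eq.(6), $\tilde{a}(p)$ is
analytic for $0<\mathrm{Re}\,p<3/2$. Rotating the $w$ contour to
$\arg w=\pm\pi/2$ shows that it is $O(e^{-\pi|\mathrm{Im}\,p|/2})$ on closed
substrips. Define
\[
n=1+\delta-p,\qquad J(n)=\int_{0}^{1}u^{n}dz=\frac{\Gamma(n+1)^{2}}{\Gamma(2n+2)}.
\]
The transforms of Eq.(4) are
\begin{align}
\tilde{f}_{L}(p)&=4J(n)\,\tilde{a}(p+1),\nonumber\\
\tilde{f}_{T}(p)&=\kappa\left[J(n-1)-2J(n)\right]
\Big[\frac{p+1}{p}\,\tilde{a}(p+1)+m^{2}\tilde{a}(p)\Big]
+m^{2}J(n-1)\,\tilde{a}(p). \tag{12}
\end{align}
The integrals converge absolutely for $-1<\mathrm{Re}\,p<1/2$ in the first line
and for $0<\mathrm{Re}\,p<1/2$ in the second. The first line also gives
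$\tilde{f}_{L}(p-1)=4J(n+1)\tilde{a}(p)$. Using $nJ(n-1)=2(2n+1)J(n)$ we obtain
\begin{equation}
\tilde{f}_{T}(p)=h(p)\,\tilde{f}_{L}(p)+m^{2}g(p)\,\tilde{f}_{L}(p-1), \tag{13}
\end{equation}
where
\begin{align}
h(p)&=\frac{\kappa(n+1)(p+1)}{2np}
=\frac{\kappa}{2}+\rho\Big(\frac{1}{p}+\frac{1}{n}\Big),
\qquad\rho=\frac{\kappa(2+\delta)}{2(1+\delta)},\nonumber\\
g(p)&=\frac{[\kappa(n+1)+2n+1](2n+3)}{n(n+1)}
=2(2+\kappa)+\frac{3(1+\kappa)}{n}+\frac{1}{n+1}. \tag{14}
\end{align}
Now $\tilde{f}(p)/p$ is the transform of $\int_{1}^{\infty}f(vq)\,dv/v$, and
$\tilde{f}(p)/(n+j)$ is that of $\int_{0}^{1}v^{\delta+j}f(vq)\,dv$. Also
$\tilde{f}(p-1)$ is the transform of $f(q)/q$. Continuous functions with the same
absolutely convergent transform are equal. Adding $\varepsilon F_{L}$ to both
sides, we arrive at
\begin{align}
\sigma_{r}(Q^{2})={}&D\,F_{L}(Q^{2})
+\rho\,Q^{2}\int_{Q^{2}}^{\infty}\frac{dq}{q^{2}}F_{L}(q)\nonumber\\
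&+\int_{0}^{Q^{2}}\frac{dq}{q}\Big(\frac{q}{Q^{2}}\Big)^{\delta}
\Big[\rho+3(1+\kappa)\frac{m^{2}}{q}+\frac{m^{2}}{Q^{2}}\Big]F_{L}(q), \tag{15}
\end{align}
with $D=\varepsilon+\kappa/2+2(2+\kappa)\zeta$. This is our main relation. The
function $A$, and with it $\alpha_{s}$ and the factorization scale, has dropped
out. In the dipole picture it reads
\begin{align}
F_{T}(Q^{2})={}&\Big(\frac{1}{2}+\frac{6m^{2}}{Q^{2}}\Big)F_{L}(Q^{2})
+Q^{2}\int_{Q^{2}}^{\infty}\frac{dq}{q^{2}}F_{L}(q)\nonumber\\
&+\int_{0}^{Q^{2}}\frac{dq}{q}
\Big[1+\frac{6m^{2}}{q}+\frac{m^{2}}{Q^{2}}\Big]F_{L}(q), \tag{16}
\end{align}
and its only parameter is the charm mass.

Next we solve Eq.(15) for $F_{L}$. The zeros of $\varepsilon+h(p)$ are
$p_{\pm}$, those of $g(p)$ are $b_{1,2}$, and $D$ vanishes at $Q^{2}=-M^{2}$,
where
\begin{gather}
p_{\pm}=\frac{1+\delta}{2}\pm\sqrt{\frac{(1+\delta)^{2}}{4}
+\frac{\kappa(2+\delta)}{\kappa+2\varepsilon}},\nonumber\\
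b_{1}=1+\delta+\frac{1+\kappa}{2+\kappa},\qquad b_{2}=\frac{5}{2}+\delta,\qquad
M^{2}=\frac{4(2+\kappa)m^{2}}{\kappa+2\varepsilon}. \tag{17}
\end{gather}
Note that $p_{-}<0$ and $p_{+}>1+\delta$. We introduce
\begin{equation}
\Omega(p)=\frac{\Gamma(1+p)\,\Gamma(2+\delta-p)\,\Gamma(p_{+}-p)}
{\Gamma(1+p-p_{-})\,\Gamma(b_{1}-p)\,\Gamma(b_{2}-p)}, \tag{18}
\end{equation}
which satisfies
\[
\frac{\Omega(p)}{\Omega(p-1)}
=\frac{p\,(b_{1}-p)(b_{2}-p)}{(n+1)(p-p_{-})(p_{+}-p)}
=\frac{m^{2}g(p)}{M^{2}[\varepsilon+h(p)]}.
\]
For $\phi=\tilde{f}_{L}/\Omega$, Eq.(13) then has constant coefficients,
\begin{equation}
\phi(p)+M^{2}\phi(p-1)=\frac{\tilde{f}_{r}(p)}{[\varepsilon+h(p)]\,\Omega(p)}.
\tag{19}
\end{equation}
In the strip $-1<\mathrm{Re}\,p<1/2$ the function $1/\Omega$ has no poles, and by
Stirling's formula it grows at most like a power. Hence $\phi$ is analytic there
and decays exponentially.

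Fix $p$ with $\mathrm{Re}\,p=0$. We write Eq.(19) at the point $p'$, multiply by
$M^{2(p-p')}/[2i\sin\pi(p'-p)]$ and integrate along $\mathrm{Re}\,p'=1/4$. After
a unit shift of $p'$, the second term on the left is minus the first one taken
along $\mathrm{Re}\,p'=-3/4$. The only pole between the two lines is $p'=p$, so
the left-hand side equals $\phi(p)$. Mellin inversion now gives
\begin{equation}
F_{L}(Q^{2})=Q^{2}\!\!\int\limits_{\mathrm{Re}\,p=0}\!\!\frac{dp}{2\pi i}
\Big(\frac{M^{2}}{Q^{2}}\Big)^{p}\Omega(p)
\!\!\int\limits_{\mathrm{Re}\,p'=1/4}\!\!\frac{dp'}{2i\sin\pi(p'-p)}\,
\frac{M^{-2p'}\,\tilde{f}_{r}(p')}{[\varepsilon+h(p')]\,\Omega(p')}, \tag{20}
\end{equation}
where $\tilde{f}_{r}(p')=\int_{0}^{\infty}dq\,q^{p'-2}\sigma_{r}(q)$. With this
$F_{L}$,
\begin{equation}
F_{2}=\sigma_{r}+\frac{y^{2}}{Y_{+}}F_{L},\qquad
R^{c}=\frac{F_{L}}{\sigma_{r}+(y^{2}/Y_{+})F_{L}}. \tag{21}
\end{equation}
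Thus the $Q^{2}$ dependence of $\sigma_{r}$ at one value of $y$ and $s$ fixes both
structure functions. For BGF input, Eq.(21) returns the LO ratio of Refs.[2-4].
With $\delta=0$ it returns the exact ratio for every dipole cross section.

To be useful, the solution must not amplify errors without limit. Write Eq.(15)
as $f_{r}=(D+K)f_{L}$, where
\[
(Kf)(Q^{2})=\rho\int_{1}^{\infty}\frac{dv}{v}f(vQ^{2})
+\int_{0}^{1}dv\,v^{\delta}
\Big[\rho+\zeta\Big(\frac{3(1+\kappa)}{v}+1\Big)\Big]f(vQ^{2}).
\]
For real functions we use the product
$\langle f_{1},f_{2}\rangle=\int_{0}^{\infty}dq\,q^{2c-1}f_{1}f_{2}$, with any
$0<c<1/2$. If $f$ is bounded and has compact support in $(0,\infty)$, Parseval's
formula gives
\begin{align}
\langle f,Kf\rangle={}&\rho\int\frac{d\nu}{2\pi}
\Big[\mathrm{Re}\Big(\frac{1}{p}+\frac{1}{n}\Big)|\tilde{f}(p)|^{2}
\Big]_{p=c+i\nu}\nonumber\\
&+m^{2}\int\frac{d\nu}{2\pi}
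\Big[\mathrm{Re}\Big(\frac{3(1+\kappa)}{n}+\frac{1}{n+1}\Big)
|\tilde{f}(p-1)|^{2}\Big]_{p=c+\frac{1}{2}+i\nu}. \tag{22}
\end{align}
This is non-negative, since $p$ and $n$ have positive real parts on both lines.

The operator $\mathcal{K}=D^{-1/2}KD^{-1/2}$ is bounded. To see this, use
$D\geq\kappa/2$ in the terms with $\rho$, and $D\geq2(2+\kappa)\zeta$ in the mass
terms. Its kernel is then at most a multiple of $1/v$ for $v>1$ and of
$v^{\delta-1/2}$ for $v<1$. A dilation by $v$ has norm $v^{-c}$, so the $v$
integrals converge in norm. By continuity $\langle f,\mathcal{K}f\rangle\geq0$
for all $f$. The Lax-Milgram theorem then shows that $1+\mathcal{K}$ has an
inverse of norm at most one. Since
$(1+\mathcal{K})D^{1/2}f_{L}=D^{-1/2}f_{r}$, we conclude that
\begin{equation}
\int_{0}^{\infty}dq\,q^{2c-3}\,D(q)\,F_{L}^{2}(q)\leq
\int_{0}^{\infty}dq\,q^{2c-3}\,\frac{\sigma_{r}^{2}(q)}{D(q)}. \tag{23}
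\end{equation}
For every input with a finite right-hand side, smooth or not, Eq.(15) has exactly
one solution with a finite left-hand side. By linearity the same inequality
relates an error in $\sigma_{r}$ to the error it causes in $F_{L}$. In this
mean-square sense the second is at most the first divided by $D$. At small $y$
one has $D\gtrsim3/2+6\zeta$.

In practice the data, and the low-$x$ approximation itself, cover a window
$Q_{1}^{2}\leq Q^{2}\leq Q_{2}^{2}$. The region outside the window contributes to
Eq.(15) exactly
\[
I_{1}Q^{-2\delta}+I_{2}Q^{-2-2\delta}+I_{3}Q^{2},
\]
with three constants $I_{j}$. The restriction of $\mathcal{K}$ to the window is
still bounded and non-negative. Uniqueness and Eq.(23) therefore hold on the
window once these terms are subtracted from $\sigma_{r}$. If $F_{L}\geq0$, every
term of Eq.(15) is non-negative. Evaluating it at the two edges gives
$I_{j}\geq0$, $I_{3}Q_{2}^{2}\leq\sigma_{r}(Q_{2}^{2})$ and
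$I_{1}Q_{1}^{-2\delta}+I_{2}Q_{1}^{-2-2\delta}\leq\sigma_{r}(Q_{1}^{2})$.

\section{3. The charm structure functions at fixed $x$ and the exponent behaviour}

The dipole cross section is often taken to depend on $x$ rather than on the
$\gamma^{*}p$ energy. Eq.(16) then holds at fixed $x$, because its derivation
only needs $\hat{\sigma}$ to stay fixed while $Q^{2}$ varies. This is the setting
of Refs.[11,12]. Now $\varepsilon$ depends on $Q^{2}$ through $y=Q^{2}/xs$, and the
data end at $Q^{2}=xs$. Beyond that point $\varepsilon$ is negative and Eq.(23)
cannot be used. Positivity is recovered on the imaginary $Q^{2}$ axis.

Suppose that two dipole cross sections give the same $\sigma_{r}$ on some
interval of $Q^{2}$, and let $\hat{\sigma}$, $f_{T}$ and $f_{L}$ denote the
differences. By the bounds below Eq.(7), $f_{T}$ and $f_{L}$ are analytic off the
negative real axis, and $|f_{L}(q)|\leq C\min(|q|,|q|^{-1/2})$ for
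$\mathrm{Re}\,q\geq0$. So $Y_{+}f_{T}+2(1-y)f_{L}=0$ in the whole cut plane. Also
Eq.(16), written with integrals over $v$ as above, extends to $\mathrm{Re}\,q>0$
by analyticity, and to $q=i\tau$, $\tau>0$, by dominated convergence. For
$\psi(\tau)=f_{L}(i\tau)$ we obtain
\begin{equation}
\big(\tfrac{1}{2}+\varepsilon\big)\psi+H_{0}\psi-im^{2}H_{1}(\psi/\tau)=0.
\tag{24}
\end{equation}
Here $H_{0}$ multiplies the Mellin transform by $1/[p(1-p)]$, and $H_{1}$
multiplies it by $g(p)=6+6/(1-p)+1/(2-p)$. With $\eta=\tau/xs$,
\[
\varepsilon=\frac{2(2+\eta^{2}+i\eta^{3})}{4+\eta^{4}}.
\]

We multiply Eq.(24) by $(1+i)\overline{\psi}\,\tau^{-1/2}$, integrate over $\tau$
and take the real part. Parseval's formula puts the second term on the line
$p=1/4+i\nu$ and the third on $p=3/4+i\nu$. The three terms are then integrals of
$|\psi|^{2}\tau^{-1/2}$, $|\tilde{\psi}(p)|^{2}$ and
$m^{2}|\tilde{\psi}(p-1)|^{2}$, with the respective weights
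\begin{align}
\mathrm{Re}\big[(1+i)(\tfrac{1}{2}+\varepsilon)\big]
&=\frac{12+\eta^{2}(\eta-2)^{2}}{2(4+\eta^{4})}>0,\nonumber\\
\mathrm{Re}\,\frac{1+i}{p(1-p)}
&=\frac{(\nu+\frac{1}{4})^{2}+\frac{1}{8}}{|p(1-p)|^{2}}>0,\nonumber\\
\mathrm{Re}\big[(1-i)g(p)\big]
&\geq6-(\sqrt{2}-1)\big(12+\tfrac{2}{5}\big)>0. \tag{25}
\end{align}
In the last line we used $(d+\nu)/(d^{2}+\nu^{2})\geq-(\sqrt{2}-1)/(2d)$ for
$d=1/4$ and $d=5/4$. The three terms sum to zero, so $\psi=0$ and hence
$f_{L}=0$.

Eq.(12) now gives $A(t)=0$ for $t>m^{2}$, and by analyticity for all $t>0$. Up to
a constant, $t^{3/2}A(t)$ is the convolution in $\ln r$ of the bounded function
$\hat{\sigma}(r)/r$ with the integrable kernel $w^{3}K_{0}^{2}(w)$,
$w=\sqrt{t}\,r$. The Fourier transform of this kernel is [14]
\[
\int_{0}^{\infty}w^{j-1}K_{0}^{2}(w)\,dw=\frac{2^{j-3}\,\Gamma(j/2)^{4}}{\Gamma(j)},
\qquad j=3+i\nu,
\]
which has no zeros. By Wiener's theorem [15], a bounded function whose
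convolution with such a kernel vanishes is zero almost everywhere. Therefore
$\hat{\sigma}=0$.

We have shown that, among cross sections with $|\hat{\sigma}|\leq Cr$, the values
of $\sigma_{r}$ at fixed $x$ and $s$ on any interval of $Q^{2}$ determine
$\hat{\sigma}(r,x)$. They therefore determine $F_{2}$ and $R^{c}$. The proof also
covers $m=0$ if $\hat{\sigma}$ is in addition bounded. In that case the mass terms
are absent, $|A|\leq C\min(|t|^{-1},|t|^{-3/2})$ and
$|f_{L}|\leq C\min(1,|q|^{-1/2})$ in the right half-plane, and the remaining
transforms converge for $0<\mathrm{Re}\,p<1/2$. The untruncated massless
transform of Ref.[12] is thus injective on this class.

We turn to the exponents
$\lambda_{\sigma_{r}}=\partial\ln\sigma_{r}/\partial\ln(1/x)$ and
$\lambda_{F_{2}}=\partial\ln F_{2}/\partial\ln(1/x)$, taken at fixed $Q^{2}$ and
$s$. Differentiating $\sigma_{r}=F_{2}(1-y^{2}R^{c}/Y_{+})$ gives
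\begin{equation}
\Delta\lambda=\lambda_{\sigma_{r}}-\lambda_{F_{2}}
=-\frac{y^{2}}{Y_{+}-y^{2}R^{c}}
\Big[\frac{2(2-y)}{Y_{+}}R^{c}+\frac{\partial R^{c}}{\partial\ln(1/x)}\Big].
\tag{26}
\end{equation}
For an $x$-independent ratio this is Eq.(20) of Ref.[4]. That case is realized by
Eq.(11), which contains no gluon recombination. Yet $\Delta\lambda$ is then
negative for all $0<y\leq1$, and equals $-2R^{c}/(1-R^{c})$ at $y=1$. Its only
zero at positive $y$ is $y=2$, outside the physical region. Neither the size of
this $\Delta\lambda$ nor its change of sign is therefore evidence for shadowing or
antishadowing. More generally, in the dipole picture $R^{c}$ follows from
$\sigma_{r}$ by the same rule for linear and non-linear evolution. Two dipole
models with the same $m$ and the same energy variable which agree on $\sigma_{r}$
also agree on $\Delta\lambda$.

\section{4. Results and Conclusions}

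We first compare the perturbative accuracy of Eq.(15) with that of the earlier
formulae. For $G\propto x^{-\delta}$, the leading small-$x$ terms of the
coefficient functions are of the form $\alpha_{s}(\alpha_{s}/\delta)^{j}$. By
high-energy factorization [8], their sum is given by the $\delta=0$ formula with
$\hat{\sigma}\propto r^{2-2\gamma}$, up to a factor common to $F_{T}$ and $F_{L}$.
Here $\gamma=3\alpha_{s}/(\pi\delta)+\ldots$ is the BFKL anomalous dimension. Then
$A\propto t^{\gamma-2}$, and Eqs.(5) and (6) hold for $0\leq\gamma\leq1/2$. The
coefficients of Eq.(15) are regular at $\delta=0$. The relation is therefore
satisfied by the complete LO term and by the leading pole of every higher order.
The formulae of Refs.[2-4] contain at most the first of these poles.

Dividing Eq.(16) by $Q^{2}$ and letting $Q^{2}\rightarrow0$, we obtain a sum rule
for charm photoproduction in terms of the longitudinal $\gamma^{*}p$ cross
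section at the same energy,
\begin{equation}
\sigma_{\gamma p}=\int_{0}^{\infty}\frac{dQ^{2}}{Q^{2}}\,\sigma_{L}(Q^{2})
+\frac{25}{2}\,m^{2}\,\frac{d\sigma_{L}}{dQ^{2}}\bigg|_{Q^{2}=0}. \tag{27}
\end{equation}
For $A\propto t^{\gamma-2}$ one has $F_{L}\propto Q^{2\gamma}$ at large $Q^{2}$,
and Eqs.(27) and (16) give
\begin{equation}
R^{c}\simeq\frac{2(1-\gamma)}{5(7-5\gamma)}\frac{Q^{2}}{m^{2}}
\quad(Q^{2}\rightarrow0),\qquad
R^{c}\rightarrow\frac{2\gamma(1-\gamma)}{2+3\gamma(1-\gamma)}
\quad(Q^{2}\rightarrow\infty). \tag{28}
\end{equation}
The second limit rises from $0$ to $2/11$ as $\gamma$ goes from $0$ to $1/2$. So
the value of $R^{c}$ does depend on the evolution of the gluon. Eq.(21) takes this
dependence from the measured shape of $\sigma_{r}$.

Both limits can be checked against published results. The second is the massless
ratio of Ref.[8]. The first expands as $(2Q^{2}/35m^{2})(1-2\gamma/7+\ldots)$, and
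its leading term agrees with Eq.(18) of Ref.[2]. At $Q^{2}\rightarrow0$ the
high-energy NLO coefficients in Eq.(20) of Ref.[2], divided by the LO moments,
tend to $20C_{A}/3$ for $F_{L}$ and $164C_{A}/21$ for $F_{2}$, with $C_{A}=3$.
Their difference, multiplied by $\alpha_{s}/(4\pi\delta)$, is $-2\gamma/7$, as
required.

The results have the following limitations. Eq.(15) is exact in the two
frameworks of Sect.2, not in full QCD. It omits corrections of relative order
$\alpha_{s}$ that are not enhanced at small $x$; these are contained in the
complete NLO calculations [16], which need a gluon distribution or a dipole
amplitude as input. In the dipole picture we made the standard assumption that
$\hat{\sigma}$ does not depend on $z$. The argument applies to one quark mass, so it
covers charm or beauty but not a sum over flavours of different mass. The error
bound (23) concerns $F_{L}$ at fixed $y$. At fixed $x$, and for $\hat{\sigma}$
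itself, we have proved uniqueness only. We have not carried out an analysis of
the HERA data.

In summary, the transverse and longitudinal charm structure functions at low $x$
obey the integral relation (15). Its solution, Eqs.(20) and (21), gives $R^{c}$
and $F_{2}$ from the reduced cross section at one beam energy, uniquely and
stably. It contains the soft and hard Pomeron formulae at LO as special cases. In
the dipole picture it needs no model of the gluon and remains exact in the
presence of saturation.

\end{document}
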